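\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mi}{m_{\rm inner}}
\newcommand{\mg}{m_{\rm good}}
\newcommand{\mb}{m_{\rm bad}}

\title{A short proof of the polynomial to exponential transition\\ in Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g_k(s)$ be the largest number of edges in an $s$-vertex iterated blow-up of a $k$-uniform edge. Mubayi and Razborov proved that for $s\ge k\ge 4$, an edge-colored tournament on $s$ vertices contains at most $g_k(s)$ copies of a given rainbow tournament on $k$ vertices. From this they deduced, for all $k\ge 4$, a 1972 conjecture of Erd\H os and Hajnal on the point at which hypergraph Ramsey numbers pass from polynomial to exponential growth. We give a short, elementary proof of their theorem. It treats all $s\ge k\ge 4$ at once, needs no computer, and uses nothing about $g_k$ beyond its definition.
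\end{abstract}

{\bf MSC classification codes}: 05D10 (primary), 05C35, 05C55, 05C65 (secondary)

\section{Introduction}

By a $k$-graph we mean a $k$-uniform hypergraph, and a set of vertices is \emph{independent} if it contains no edge. The following refinement of the off-diagonal Ramsey numbers goes back to Erd\H os and Hajnal~\cite{EH}.

\begin{definition}
For $s,n\ge k\ge 3$ and $t\ge 1$, let $r_k(s,t;n)$ be the least $N$ (possibly infinite) such that every $N$-vertex $k$-graph has either $s$ vertices spanning at least $t$ edges or an independent set of size $n$. Let $h_1^{(k)}(s)$ be the least $t$ for which $r_k(s,t;n)$ grows at least exponentially in a positive power of $n$.
\end{definition}

The threshold $h_1^{(k)}(s)$ is governed by the iterated blow-ups of an edge. These are built by splitting the vertices into $k$ parts, making every transversal an edge, and repeating the process inside the parts.

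\begin{definition}\label{defg}
Put $g_k(s)=0$ for $0\le s<k$. For $s\ge k$, put
$$g_k(s)=\max\left\{\prod_{i=1}^k s_i+\sum_{i=1}^k g_k(s_i)\ :\ s_1+\cdots+s_k=s,\ \ 0\le s_i<s\right\}.$$
\end{definition}

For fixed $s\ge k\ge 3$, the function $r_k(s,g_k(s);n)$ is bounded by a polynomial in $n$. This is trivial for $s=k$ and is a theorem of Erd\H os and Hajnal~\cite{EH} for $s>k$. Thus $h_1^{(k)}(s)\ge g_k(s)+1$, and they predicted that one further edge already forces exponential growth.

\begin{conjecture}[Erd\H os--Hajnal]\label{conj}
If $s\ge k\ge 3$, then $h_1^{(k)}(s)=g_k(s)+1$.
\end{conjecture}

For $k=3$, Conlon, Fox and Sudakov~\cite{CFS} verified the conjecture for infinitely many $s$, and Ascoli, He and Yu~\cite{AHY} did so for all $s$. All higher uniformities were settled by Mubayi and Razborov~\cite{MR}.

\begin{theorem}[Mubayi--Razborov]\label{ramsey}
For every $k\ge 4$ there is an $\varepsilon>0$ such that $r_k(s,g_k(s)+1;n)>2^{\varepsilon n}$ for all $s,n\ge k$. Hence $h_1^{(k)}(s)=g_k(s)+1$ for all $s\ge k\ge 4$.
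\end{theorem}

The difficulty lies in an exact inducibility result, stated below as Theorem~\ref{main}. Its proof in~\cite{MR} handles $s\le k(k-1)$ separately, shows that equitable partitions attain the maximum in Definition~\ref{defg}, estimates $g_k$ from both sides, relies on several numerical bounds, and ends with a computer search for $k=4$ and $s\le 100$. A shorter route to Conjecture~\ref{conj} for $k\ge 7$ appears in~\cite{AHY}. It combines the Loomis--Whitney inequality with a construction from~\cite{CFGY}, and gives the weaker bound $2^{\Omega(n^{2/k})}$. Cairncross, Mizgerd and Mubayi~\cite{CMM} extended the method of~\cite{MR} to undirected rainbow cliques, obtaining an asymptotic result for $k\ge 11$.

In this paper we prove Theorem~\ref{main} in full by a direct count, with none of the steps just listed. We keep the outline of~\cite{MR}: each vertex is assigned a main role, and the copies are sorted into three kinds relative to the resulting partition. The arguments for \eqref{bad} and \eqref{good} below also come from that paper. Lemma~\ref{degree} is the symmetrization of Zykov~\cite{Z}, which serves the same purpose in~\cite{CMM}.

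Two ideas are new. First, we choose the main role of a vertex differently, so that the key bound on the number of copies through a pair follows from one comparison with a blow-up (Lemma~\ref{role}). Second, we apply this bound also to the copies lying inside a part, which removes the need to estimate $g_k$ or the sizes of the parts.

\section{Reduction to an inducibility problem}

Let $R$ be a \emph{rainbow} tournament on $[k]$, that is, one whose $\binom k2$ edges have distinct colors. A \emph{colored tournament} is a tournament whose edges are colored with the colors of $R$. A \emph{copy} of $R$ in it is a $k$-set inducing a tournament isomorphic to $R$, with colors preserved.

\begin{theorem}[Main result; Mubayi--Razborov]\label{main}
For $s\ge k\ge 4$ and every rainbow tournament $R$ on $[k]$, no colored tournament on $s$ vertices has more than $g_k(s)$ copies of $R$.
\end{theorem}

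It is convenient to merge color and orientation into a single label. Given distinct vertices $x,y$ of a colored tournament, there is exactly one ordered pair $(i,j)$ of distinct vertices of $R$ for which the map $x\mapsto i$, $y\mapsto j$ preserves the color and the orientation of $xy$. We write $\ell(x,y)=(i,j)$, so that $\ell(y,x)=(j,i)$. Conversely, every labeling with this symmetry describes a colored tournament.

A $k$-set is a copy of $R$ precisely when it can be listed as $x_1,\dots,x_k$ with $\ell(x_i,x_j)=(i,j)$ for all $i\ne j$. The listing is unique, and we say that $x_i$ has \emph{role} $i$ in the copy. Note that $\ell(x,y)$ determines the roles of $x$ and $y$ in every copy containing both.

A \emph{blow-up} of $R$ is a colored tournament with a partition into nonempty parts $V_1,\dots,V_k$ such that $\ell(x,y)=(i,j)$ whenever $x\in V_i$, $y\in V_j$ and $i\ne j$. Every transversal of a blow-up is a copy of $R$. Iterating inside the parts gives $g_k(s)$ copies, so Theorem~\ref{main} is sharp.

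For completeness we include the deduction of Theorem~\ref{ramsey}, following~\cite{MR}.

\begin{proof}[\bf Proof of Theorem~\ref{ramsey}]
Label the pairs of an $N$-set independently and uniformly at random, and let $G$ be the $k$-graph whose edges are the copies of $R$. By Theorem~\ref{main}, no $s$ vertices of $G$ span more than $g_k(s)$ edges. Each $k$-set is an edge with a probability $\rho>0$ that depends only on $k$.

Inside a given $n$-set, take a maximal family of $k$-sets no two of which share a pair. By maximality it has at least
$$\frac{\binom nk}{\binom k2\binom{n-2}{k-2}}=\frac{\binom n2}{\binom k2^2}$$
members, and these are edges of $G$ independently of one another. The $n$-set is therefore an independent set of $G$ with probability at most $e^{-\gamma n(n-1)}$, where $\gamma=\frac{\rho}{2}\binom k2^{-2}$. For $N=\lfloor e^{\gamma(n-1)}\rfloor$ we have $\binom Nn e^{-\gamma n(n-1)}<1$, so some outcome has no independent $n$-set. Thus $r_k(s,g_k(s)+1;n)>e^{\gamma(n-1)}\ge 2^{\gamma n/2}$. The value of $h_1^{(k)}(s)$ follows from this and the polynomial bound of Erd\H os and Hajnal quoted in the introduction.
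\end{proof}

\begin{remark}
The argument of~\cite{AHY} rests on the following statement, proved there for $k=3$ and $k\ge 7$: an edge-coloring of $K_s$ in which every color class is $k$-partite has at most $g_k(s)$ monochromatic copies of $K_k$. Theorem~\ref{main} implies this for every $k\ge 4$. Indeed, choose for each color $\alpha$ a proper vertex coloring $\phi_\alpha:V(K_s)\to[k]$ of its color class, and put $\ell(x,y)=(\phi_\alpha(x),\phi_\alpha(y))$ when $xy$ has color $\alpha$. Then every monochromatic $K_k$ becomes a copy of $R$.
\end{remark}

\section{Proof of Theorem~\ref{main}}

We use induction on $s$, noting that the bound also holds, trivially, for $s<k$. Let $s\ge k$, let $H$ be an $s$-vertex colored tournament with as many copies of $R$ as possible, and let $m$ be the number of these copies. Comparing $H$ with a blow-up of $R$, we see that
\begin{equation}\label{product}
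m\ge u_1u_2\cdots u_k\qquad\text{for all integers $u_i\ge 0$ with $u_1+\cdots+u_k\le s$.}
\end{equation}
Put
$$q=\lfloor s/k\rfloor\ge 1\qquad\text{and}\qquad \tau=\frac{q^{k-2}}{(k-2)^{k-1}}.$$
The $k$ integers $\lceil (s-i)/k\rceil$ with $0\le i<k$ sum to $s$, and each is at least $q$. Since $k$ cannot divide both $s$ and $s-1$, inequality \eqref{product} gives
\begin{equation}\label{many}
m\ \ge\ \left\lceil\frac sk\right\rceil\left\lceil\frac{s-1}k\right\rceil q^{k-2}\ >\ \frac{s(s-1)}{k^2}\,q^{k-2}\ \ge\ \tau\binom s2 .
\end{equation}
The last step holds because $2(k-2)^{k-1}\ge 4(k-2)^2\ge k^2$ for $k\ge 4$.

Write $d(x)$ for the number of copies of $R$ that contain the vertex $x$.

\begin{lemma}\label{degree}
Every vertex $x$ satisfies $d(x)\ge km/(s+k-1)$.
\end{lemma}

\begin{proof}
There are $m-d(x)$ copies in $H-x$, so some vertex $y\ne x$ lies in at least $k(m-d(x))/(s-1)$ of them. Turn $x$ into a twin of $y$ by resetting $\ell(x,z)$ to $\ell(y,z)$ for all $z\ne x,y$. The copies avoiding $x$ are unaffected, and each of them that contains $y$ yields a copy with $x$ in place of $y$. By the maximality of $H$ we get $d(x)\ge k(m-d(x))/(s-1)$, which rearranges to the claim.
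\end{proof}

The next lemma is the key step. It assigns to each vertex a main role, and says that a pair giving the vertex any other role lies in few copies.

\begin{lemma}\label{role}
For every vertex $x$ there is a $c(x)\in[k]$ with the following property. If $\ell(x,y)=(i,j)$ and $i\ne c(x)$, then at most $(k-2)\tau$ copies of $R$ contain both $x$ and $y$.
\end{lemma}

\begin{proof}
The sets $N_{ij}=\{y:\ell(x,y)=(i,j)\}$ with $i\ne j$ partition $V(H)\setminus\{x\}$. For each $i$, consider the $k-1$ numbers $|N_{ij}|$ with $j\ne i$. Let $a_i$ be the smallest of them, and let $b_i$ and $p_i$ be the sum and the product of the other $k-2$. Then $\sum_i(a_i+b_i)=s-1$.

A copy in which $x$ has role $i$ consists of $x$ and one vertex from each $N_{ij}$ with $j\ne i$. So there are at most $a_ip_i$ such copies, and at most $p_i$ of them contain any given $y\ne x$. Choose $c=c(x)$ so that $p_c$ is largest, and put $a=a_1+\cdots+a_k$. Then
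$$d(x)\le\sum_i a_ip_i\le a\,p_c .$$

Now let $i\ne c$. The two numbers $b_i+1$ and $a$, together with the $k-2$ factors of $p_c$, are $k$ nonnegative integers with sum $b_i+1+a+b_c\le s$. By \eqref{product} and Lemma~\ref{degree},
$$m\ \ge\ (b_i+1)\,a\,p_c\ \ge\ (b_i+1)\,d(x)\ \ge\ (b_i+1)\,\frac{km}{s+k-1}.$$
As $m>0$, this gives $b_i\le (s-1)/k$, and so $b_i\le q$. The AM--GM inequality now yields $p_i\le (q/(k-2))^{k-2}=(k-2)\tau$.
\end{proof}

Partition $V(H)$ into the sets $V_i=\{x:c(x)=i\}$, and put $s_i=|V_i|$ and $P=s_1s_2\cdots s_k$. A pair $xy$ is \emph{crossing} if $c(x)\ne c(y)$, and \emph{aligned} if $\ell(x,y)=(c(x),c(y))$. Every aligned pair is crossing. Let $E=\sum_{i<j}s_is_j$ be the number of crossing pairs and let $A\le E$ be the number of aligned pairs. By Lemma~\ref{role}, \emph{a pair that is not aligned lies in at most $(k-2)\tau$ copies.}

Call a copy \emph{inner} if it lies inside one part, \emph{good} if each of its vertices $x$ has role $c(x)$, and \emph{bad} otherwise. Write $m=\mi+\mg+\mb$ accordingly. We bound the three terms in turn.

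An inner copy contains $\binom k2\ge k-2$ non-crossing pairs, and such pairs are not aligned. Double counting gives
\begin{equation}\label{inner}
\mi\le\tau\left(\binom s2-E\right).
\end{equation}

A bad copy has a vertex $x$ that is \emph{misplaced}, meaning that its role is not $c(x)$. Suppose that the copy has $r$ vertices in the part containing $x$, so that $1\le r\le k-1$. At most one of these has role $c(x)$, so at least $\max\{1,r-1\}$ of them are misplaced. Joining the misplaced ones to the $k-r$ vertices of the copy in other parts gives at least $\max\{1,r-1\}(k-r)\ge k-2$ pairs that are crossing but not aligned. Double counting again gives
\begin{equation}\label{bad}
\mb\le\tau\,(E-A).
\end{equation}

For $i<j$, let $A_{ij}$ be the number of aligned pairs between $V_i$ and $V_j$. A good copy consists of one such pair and one vertex from each remaining part, so $\mg\,s_is_j\le A_{ij}P$. Summing over all $i<j$ gives
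\begin{equation}\label{good}
\mg\,E\le AP.
\end{equation}

We now combine these estimates. By \eqref{inner}, \eqref{bad} and \eqref{many},
$$\mg\ \ge\ m-\tau\left(\binom s2-A\right)\ >\ \tau A .$$
In particular there is a good copy, so every part is nonempty and $E\ge A>0$. Together with \eqref{good} we obtain $\tau A<AP/E$, that is, $\tau<P/E$. Using \eqref{good} and \eqref{bad} once more,
\begin{equation}\label{final}
\mg+\mb\ \le\ \frac PE\,A+\tau\,(E-A)\ \le\ P.
\end{equation}
Since all parts are nonempty, each $s_i$ is less than $s$. The induction hypothesis gives $\mi\le\sum_i g_k(s_i)$, and therefore
$$m\ \le\ \prod_{i=1}^k s_i+\sum_{i=1}^k g_k(s_i)\ \le\ g_k(s).$$
This proves Theorem~\ref{main}. \qed

\begin{remark}
The second inequality in \eqref{final} is strict unless $A=E$. So the proof also shows that for $s\ge k\ge 4$, every $s$-vertex colored tournament with $g_k(s)$ copies of $R$ is a blow-up of $R$.
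\end{remark}

\begin{remark}
The assumption $k\ge 4$ enters only through the inequality $2(k-2)^{k-1}\ge k^2$ in \eqref{many}. This is an equality for $k=4$ and fails for $k=3$, so the argument gives no new proof of the $3$-uniform result of~\cite{AHY}.
\end{remark}

\end{document}
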